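\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\rr}{{\mathbb R}}

\begin{document}

\title{Hilbert's construction from a two-by-two determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznick proved in 2007 that Hilbert's construction of positive sextics
which are not sums of squares succeeds for any two relatively prime real
cubics with nine real common zeros. We give a short proof, without
cases, which uses one determinant and one subtraction and produces the
required sextic explicitly.
\end{abstract}

\maketitle

\section{History and Overview}

Call a real polynomial {\it positive} if it takes no negative value,
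{\it sos} if it is a sum of squares of real polynomials, and {\it singular}
at a point if it vanishes there together with its gradient.

Hilbert \cite{Hi} showed in 1888 that a positive polynomial need not be
sos. He took real cubics $f_1(x,y)$ and $f_2(x,y)$ meeting in nine real
points $\pi_1,\dots,\pi_9$, and found a sextic $g$ which is singular at
the first eight and has $g(\pi_9)>0$. For small $c>0$,
\begin{equation}\label{p}
f_1^2+f_2^2+cg
\end{equation}
is positive. It is not sos, because every cubic through the first eight
points contains the ninth. This last fact is Chasles' case of the
Cayley--Bacharach Theorem; see \cite{EGH}.

The difficulty is the existence of $g$. Hilbert assumed that no three of
the points are on a line and no six on a quadratic. Robinson \cite{Ro}
later carried out the construction on the grid $\{-1,0,1\}^2$, which
violates both assumptions. The main theorem of Reznick's paper
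\cite[Theorem 4.1]{Re} says that they are never needed. His proof finds a
candidate for $g$ by counting dimensions and supposes that $g(\pi_9)=0$.
Intersection numbers then force a modification of $g$ to share a factor
with a cubic of the pencil, and factors of degree three, two and one are
excluded in turn.

The shortest later proof that we know is due to Kunert and Scheiderer
\cite[Proposition 3.2]{KS}. It also counts dimensions and examines a
sextic which vanishes at $\pi_9$. It avoids the cases by quoting the
classical description of the cubics through eight points, including the
existence of a nonsingular one, and computing with divisors on that curve
of genus one. (They also allow $\pi_9$ to coincide with another $\pi_i$.
That case lies outside Reznick's theorem and we do not treat it.) Other
forms of Hilbert's argument appear in \cite{Bl}, where strictly positive
values are prescribed at the nine points, and in \cite{BIK} and
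\cite[Procedure 3.3]{BSV}, where the prescribed zeros force no further
zero.

In this paper we construct $g$ directly. We start from a polynomial $h$
with the correct {\it values} at the nine points, and put
\begin{equation}\label{idea}
g=h-af_1-bf_2.
\end{equation}
The cubics $a$ and $b$ are chosen to cancel the gradient of $h$ at the
first eight points. The subtraction cannot change the value at $\pi_9$,
so the question which occupies the earlier proofs does not arise.

\begin{example}
Let $f_1=x^3-x$, $f_2=y^3-y$ and $\pi_9=(0,0)$. Then $h=(1-x^2)(1-y^2)$
equals $1$ at $\pi_9$ and $0$ at the other eight grid points. At those
points $\nabla h=a\nabla f_1+b\nabla f_2$, where $a=-x(1-y^2)$ and
$b=-y(1-x^2)$. Now \eqref{idea} gives Robinson's sextic,
\[
g=(1-x^2)(1-y^2)(1-x^2-y^2).
\]
\end{example}

In section two, we write down a $2\times2$ determinant which supplies
$h$, $a$ and $b$ in general. It yields Chasles' theorem as well, so we do
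not quote that result. From curve theory we take only one immediate
consequence of Bezout's Theorem, and a remark shows how to replace even
this by linear algebra. Section three gives the standard passage from $g$
to \eqref{p}. In section four, we prove the main theorem (Theorem
\ref{main}). For completeness we add a short proof of Reznick's companion
result on seven points (Theorem \ref{seven}). Section five notes that the
proof of the main theorem carries over to quartics in three variables.

The separate devices have precedents. Determinants of the kind used here
go back to Kronecker's interpolation formula \cite{Kr} and are standard in
the theory of linkage \cite{PS}. Kunert and Scheiderer \cite[Lemma 4.1]{KS}
make a sextic singular at its points of tangency with a cubic by
subtracting a multiple of that cubic. Illmer and Netzer
\cite[proof of Lemma 4.1]{IN} adjust gradients just as we do, in order to
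compute a dimension for seven points with no forced zero. What we add is
the observation that this adjustment, applied to the determinant, settles
the behavior at the forced ninth zero.

\section{Preliminaries}

We use the notation of \cite{Re}. Let $\rr_{n,d}$ be the space of real
polynomials of degree at most $d$ in $n$ variables, so that
$\dim\rr_{2,3}=10$ and $\dim \rr_{2,6}=28$. For a finite set
$A\subset\rr^n$, let
\[
\begin{gathered}
I_{1,d}(A)=\{p\in\rr_{n,d}: p \text{ vanishes on } A\},\\
I_{2,2d}(A)=\{p\in\rr_{n,2d}: p \text{ is singular at each point of } A\}.
\end{gathered}
\]
The products of two members of $I_{1,d}(A)$ span a subspace
$I_{1,d}^2(A)$ of $I_{2,2d}(A)$. Write $\tilde A$ for the set of real
common zeros of $I_{1,d}(A)$ outside $A$. The set $A$ is {\it full} if,
at each of its points, the gradients of the members of $I_{1,d}(A)$ span
$\rr^n$. A polynomial in $\rr_{n,2d}$ has {\it no zeros at infinity} if
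its homogeneous part of degree $2d$ has no real zero except the origin.

In the next two lemmas, $f_1,f_2\in\rr[x,y]$ are relatively prime cubics
with nine distinct real common zeros $\pi_1,\dots,\pi_9$.

\begin{lemma}\label{bez}
The vectors $\nabla f_1(\pi_i)$ and $\nabla f_2(\pi_i)$ are linearly
independent for each $i$, and $f_1^2+f_2^2$ has no zeros at infinity.
\end{lemma}

\begin{proof}
By Bezout's Theorem, the two projective curves meet in nine points counted
with multiplicity, and a point has multiplicity one only if the gradients
there are independent \cite[\S\S3.3, 5.3]{Fu}. The $\pi_i$'s account for
all nine.
\end{proof}

\begin{lemma}\label{det}
For $1\le i\le 8$, there is a polynomial $e_i\in\rr_{2,3}$ which is
non-zero at $\pi_i$ and $\pi_9$ and vanishes at the other seven points.
\end{lemma}

\begin{proof}
Choose affine coordinates in which $\pi_i$ and $\pi_9$ are $(\pm1,0)$.
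Then $x^2-1$ divides $f_1(x,0)$ and $f_2(x,0)$, so
\begin{equation}\label{matrix}
\begin{pmatrix}f_1\\ f_2\end{pmatrix}=
\begin{pmatrix}u_1&v_1\\ u_2&v_2\end{pmatrix}
\begin{pmatrix}x^2-1\\ y\end{pmatrix},
\qquad u_k\in\rr_{2,1},\quad v_k\in\rr_{2,2}.
\end{equation}
Let $e_i=u_1v_2-u_2v_1$. At each of the other seven points, $(x^2-1,y)$ is
a non-zero vector in the kernel of the matrix, so $e_i=0$. At $(\pm1,0)$
we have $\nabla f_k=(\pm2u_k,v_k)$, so $e_i\neq0$ by Lemma \ref{bez}.
\end{proof}

\begin{remark}
Here is a proof of Lemma \ref{bez} without Bezout's Theorem. Let
$Z=\{\pi_1,\dots,\pi_9\}$. Products of eight linear polynomials show that
$Z$ imposes independent conditions on $\rr_{2,9}$, so
$\dim I_{1,9}(Z)=55-9=46$. Since $f_1$ and $f_2$ are relatively prime, the
map $(r,s)\mapsto rf_1+sf_2$ on $\rr_{2,6}\times\rr_{2,6}$ has kernel
$\{(wf_2,-wf_1):w\in\rr_{2,3}\}$. Its image has dimension $56-10=46$, and
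so equals $I_{1,9}(Z)$. Thus $\ell_1\cdots\ell_9=rf_1+sf_2$ whenever each
line $\ell_i$ meets $Z$ in $\pi_i$ alone. Only finitely many directions are
forbidden to each $\ell_i$. Comparing gradients at $\pi_i$ gives the first
assertion, and comparing terms of degree nine gives the second.
\end{remark}

\section{Hilbert's Method}

The next result is Reznick's formulation of Hilbert's argument
\cite[Theorem 3.4]{Re}. To say that {\it Hilbert's Method applies} to $A$
is to say that its hypotheses can be met, with $\tilde A$ finite. We
include the usual compactness proof; compare \cite[Lemma 3.1]{Re} and
\cite[Lemma 4.5]{KS}.

\begin{theorem}\label{method}
Let $A\subset\rr^n$ be finite and full, let $f_1,\dots,f_s$ be a basis of
$I_{1,d}(A)$, and assume that $f=\sum f_j^2$ has no zeros at infinity. If
$g\in I_{2,2d}(A)\smallsetminus I_{1,d}^2(A)$ and $g>0$ on $\tilde A$, then
$f+cg$ is positive and not sos for all sufficiently small $c>0$.
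\end{theorem}

\begin{proof}
We want $g+Cf\ge0$ for large $C$. This holds outside a large ball, where
$f(x)\ge\epsilon|x|^{2d}$ for some $\epsilon>0$ and $g(x)=O(|x|^{2d})$.
Since $f\ge 0$ and the closed ball is compact, it remains to find a
suitable $C$ near each point $\pi$. If $f(\pi)>0$ or $g(\pi)>0$,
continuity provides one. Otherwise $\pi\in A$. Then $g(\pi+v)=O(|v|^2)$,
while
\[
f(\pi+v)=\sum_j(\nabla f_j(\pi)\cdot v)^2+O(|v|^3),
\]
and the quadratic term is positive definite because $A$ is full. So a
suitable $C$ exists here too.

If $f+cg=\sum h_k^2$, then each $h_k$ vanishes on $A$, and $\deg h_k\le d$
because squares of leading forms cannot cancel. This puts $f+cg$, and hence
$g$, in $I_{1,d}^2(A)$, contrary to hypothesis.
\end{proof}

\section{Sextics with eight or seven prescribed zeros}

We now prove \cite[Theorem 4.1]{Re}.

\begin{theorem}\label{main}
Let $f_1,f_2\in\rr[x,y]$ be relatively prime cubics whose real common zeros
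are nine distinct points $\pi_1,\dots,\pi_9$, listed in any order, and let
$A=\{\pi_1,\dots,\pi_8\}$. Then $\{f_1,f_2\}$ is a basis of $I_{1,3}(A)$,
and there exists $g\in I_{2,6}(A)$ with $g(\pi_9)=1$. Hilbert's Method
applies to $A$ with any such $g$, so $f_1^2+f_2^2+cg$ is positive and not
sos for all sufficiently small $c>0$.
\end{theorem}

\begin{proof}
Scale the polynomials of Lemma \ref{det} so that $e_i(\pi_j)=\delta_{ij}$
for $1\le i,j\le8$. Evaluation on $A$ therefore maps $\rr_{2,3}$ onto
$\rr^8$. Its kernel $I_{1,3}(A)$ has dimension two, and so has basis
$\{f_1,f_2\}$. Hence $\tilde A=\{\pi_9\}$. By Lemma \ref{bez}, $A$ is full
and $f_1^2+f_2^2$ has no zeros at infinity.

Let $h=\ell e_1$, where $\ell$ is linear, $\ell(\pi_1)=0$ and
$\ell(\pi_9)=1/e_1(\pi_9)$. Then $h=0$ on $A$ and $h(\pi_9)=1$. By Lemma
\ref{bez}, we can write
\[
\nabla h(\pi_i)=\alpha_i\nabla f_1(\pi_i)+\beta_i\nabla f_2(\pi_i),
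\qquad 1\le i\le 8.
\]
Put
\begin{equation}\label{g}
g=h-\sum_{i=1}^8 e_i\,(\alpha_if_1+\beta_if_2)\in\rr_{2,6}.
\end{equation}
The sum vanishes at all nine points, and by the product rule it has the
same gradient as $h$ at each point of $A$. Thus $g$ is singular on $A$ and
$g(\pi_9)=1$. Every member of $I_{1,3}^2(A)$ vanishes at $\pi_9$, so
$g\notin I_{1,3}^2(A)$, and Theorem \ref{method} applies.
\end{proof}

The version for ternary forms follows by choosing coordinates in which
none of the nine points is at infinity.

\begin{remark}
The proofs in \cite{Re,KS} show that {\it every} member of
$I_{2,6}(A)\smallsetminus I_{1,3}^2(A)$ is non-zero at $\pi_9$, and we
recover this too. The sextic $\sum e_i(\gamma_i+\alpha_if_1+\beta_if_2)$
can be given arbitrary values on $A$ by the choice of the $\gamma_i$'s, and
then arbitrary gradients by the choice of the $\alpha_i$'s and
$\beta_i$'s. Hence $\dim I_{2,6}(A)=28-24=4$. The polynomials
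$f_1^2,f_1f_2,f_2^2$ are independent, since their quadratic Taylor terms at
$\pi_1$ are. Therefore $I_{2,6}(A)=I_{1,3}^2(A)\oplus\rr g$.
\end{remark}

Reznick's second application is \cite[Theorem 4.3]{Re}. We keep his final
dimension count. The case analyses which precede it in
\cite[Lemmas 2.5, 2.6]{Re} and \cite[Lemma 4.2]{IN} can be shortened by
restricting cubics to the lines through a single point; restriction to
particular lines and conics is already used in \cite{IN}.

\begin{theorem}\label{seven}
Let $A\subset\rr^2$ consist of seven points. If no line contains four of
them and no quadratic contains them all, then Hilbert's Method applies to
$A$, with $d=3$ and $\tilde A=\emptyset$.
\end{theorem}

\begin{proof}
Any five points of $A$ impose independent conditions on $\rr_{2,2}$.
Indeed, given one of them, the other four can be split into two pairs,
neither collinear with it, and we take the product of the two joining
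lines.

Let $V=I_{1,3}(A)$, so that $\dim V\ge3$, and fix $\pi\in A$. Suppose first
that some non-zero $q\in\rr_{2,2}$ vanishes on $A\smallsetminus\{\pi\}$.
Then $q(\pi)\ne0$, and the cubics $\ell q$ with $\ell(\pi)=0$ realize every
gradient at $\pi$. There is at most one such $\pi$: the quadratics for two
of them would share five points of $A$, and so would be proportional and
contain $A$.

For any other $\pi$, let $L$ be a line through $\pi$ and let
$k=|A\cap L|\in\{1,2,3\}$. Then $\dim I_{1,2}(A\smallsetminus L)=k-1$, by
the choice of $\pi$ if $k=1$ and by the first paragraph otherwise. So the
restriction of $V$ to $L$ has kernel of dimension $k-1$ and image of
dimension $\dim V-k+1\ge4-k$. The image lies in the $(4-k)$-dimensional
space of polynomials of degree at most three on $L$ which vanish on
$A\cap L$. It must be this whole space, and $\dim V=3$.

In particular, the image contains a polynomial with a simple zero at
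$\pi$, one which is non-zero at any given point of $L\smallsetminus A$, and
one of degree exactly three. As $L$ is arbitrary, the gradients at $\pi$
span $\rr^2$, $\tilde A=\emptyset$, and the sum of the squares of a basis of
$V$ has no zeros at infinity. Together with the first case, this also shows
that $A$ is full. Finally,
\[
\dim I_{2,6}(A)\ge28-21>6\ge\dim I_{1,3}^2(A),
\]
so the polynomial $g$ required in Theorem \ref{method} exists.
\end{proof}

\section{Quartics in three variables}

The proof of Theorem \ref{main} also handles Hilbert's other construction,
without his assumption that no four of the points are coplanar. Let
$f_1,f_2,f_3\in\rr_{3,2}$ have exactly eight real common zeros
$\pi_1,\dots,\pi_8$. Assume that the three gradients are independent at each
of them and that $\sum f_k^2$ has no zeros at infinity. Let
$A=\{\pi_1,\dots,\pi_7\}$.

With $\pi_i$ and $\pi_8$ placed at $(\pm1,0,0)$, equation \eqref{matrix}
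becomes
\[
f_k=(x^2-1)u_k+yv_k+zw_k,\qquad u_k\in\rr,\quad v_k,w_k\in\rr_{3,1}.
\]
The determinant $e_i$ with rows $(u_k,v_k,w_k)$ lies in $\rr_{3,2}$. As in
Lemma \ref{det}, it is non-zero at $\pi_i$ and $\pi_8$ and vanishes at the
other six points. Hence $I_{1,2}(A)$ has dimension $10-7=3$, with basis
$\{f_1,f_2,f_3\}$. Formula \eqref{g}, with seven summands and three $f_k$'s,
gives $g\in I_{2,4}(A)$ with $g(\pi_8)=1$. By Theorem \ref{method},
$f_1^2+f_2^2+f_3^2+cg$ is positive and not sos for all sufficiently small
$c>0$.

\end{document}
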